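\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{Theox}{Theorem}
\renewcommand{\theTheox}{\Alph{Theox}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\asym}{\widehat{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\per}{per}

\title{Affine cellular algebras, asymptotic algebras and additive invariants}
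\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homomorphism from an affine cellular algebra to its asymptotic algebra is shown to be an isomorphism on every additive invariant, including algebraic $K$-theory and Hochschild homology, if and only if the cell layers are idempotent. This strengthens a theorem of Carvalho, Koenig and Lomp and removes their assumption on determinants. The layers may have non-commutative coefficients. As a result, Lusztig's homomorphism for an equal parameter affine Hecke algebra of any type preserves all additive invariants exactly when the parameter is not a root of the Poincar\'e polynomial. For $GL_n$, periodic cyclic homology is also determined at the remaining roots of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article determines when an affine cellular algebra and its asymptotic algebra have the same homological invariants under the canonical map, and what remains true for the affine Hecke algebra of $GL_n$ when they do not. Its starting point is the work of Carvalho, Koenig and Lomp \cite{CKL}.

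Affine cellular algebras were defined by Koenig and Xi \cite{KX}. Such an algebra $A$ has a chain of ideals $0=J_0\subset\dots\subset J_m=A$ whose layers $J_j/J_{j-1}$ are matrix rings $M_{d_j}(B_j)$ over commutative rings, with product deformed by a swich matrix $\psi_j$. The action on the layers defines a homomorphism
\[
\Theta:A\longrightarrow\asym=M_{d_1}(B_1)\times\dots\times M_{d_m}(B_m)
\]
to the asymptotic algebra. For affine Hecke algebras of type $A$ it is Lusztig's homomorphism \cite{Lu2}.

The comparison of $A$ with $\asym$ in \cite{CKL} rests on two assumptions: all layers are idempotent, and no $\det(\psi_j)$ is a zero-divisor. Then $\Theta$ is weakly spectrum preserving \cite[Theorem 20]{CKL}. If moreover $A$ is a complex algebra of finite type, a theorem of Baum and Nistor \cite{BN} shows that $\Theta$ is an isomorphism on periodic cyclic homology $\HP_*$ \cite[Corollary 21]{CKL}.

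Our main result needs neither the determinants, nor finite type, nor complex coefficients. It replaces $\HP_*$ by an arbitrary additive invariant in the sense of Tabuada \cite{Ta}, and it has a converse.

\begin{Theox}[special case of Theorem \ref{thmA}]\label{A}
For an affine cellular $k$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item[(a)] All layers are idempotent.
\item[(b)] $\Theta$ is an isomorphism on every additive invariant. These include all algebraic $K$-groups and Hochschild, cyclic and periodic cyclic homology.
\item[(c)] $K_0(\Theta)$ is surjective.
\item[(d)] $\asym=\Theta(A)+[\asym,\asym]$.
\end{enumerate}
If $k$ is a field of characteristic zero, they are also equivalent to the surjectivity of $\HP_0(\Theta)$.
\end{Theox}

The closest earlier result on $K$-theory is due to Chen and Xi \cite{CX}. They decompose the $K$-groups of a ring along suitable homological ideals generated by idempotent elements, with applications to affine cellular algebras and to affine Hecke algebras of type $A$. In Theorem \ref{A} no idempotent elements are assumed to exist.

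The fully faithful restriction functor and the double centraliser property of \cite[Theorems 12 and 15]{CKL} also hold more generally. For these, the layers need only become idempotent after localising the ground ring.

\begin{Theox}[special case of Theorem \ref{thmB}]\label{B}
Let $c\in k$ be such that the layers of $A[c^{-1}]$ are idempotent. Suppose that neither $c$ nor $\det(\psi_j)$ is a zero-divisor in $B_j$, for each $j$. Then restriction along $\Theta$ is fully faithful on torsionless $\asym$-modules, and $\asym$ is the double centraliser of the sum of the cell modules.
\end{Theox}

Both theorems are proved for algebras whose layers need not be matrix rings over commutative rings. This class contains the equal parameter affine Hecke algebra $H_q$ of every root datum. Let $W$ be its extended affine Weyl group, $P$ the Poincar\'e polynomial of the finite Weyl group, and $\varphi_q:H_q\to\cL_\C$ Lusztig's homomorphism to the asymptotic Hecke algebra.

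\begin{Theox}[Theorem \ref{thmC}]\label{C}
Let $q\in\C^\times$. If $P(q)\neq0$, then $\varphi_q$ is an isomorphism on every additive invariant. In particular, $H_q$ and $\C[W]$ have the same algebraic $K$-theory and Hochschild homology. If $P(q)=0$, then $\varphi_q$ is not surjective on any of $K_0$, $\HH_0$ and $\HP_0$.
\end{Theox}

For $q$ not a root of unity, the case of $\HP_*$ is in \cite{BN} and that of $\HH_0$ is \cite[Theorem 1]{BDD}. Solleveld \cite{So2} computed Hochschild homology for positive, possibly unequal, parameters. Using Solleveld's work, Dawydiak \cite[Theorem 12]{Da} recently proved that $\varphi_q$ preserves Hochschild and cyclic homology in type $GL_n$ at prime powers $q$, leaving other root data for future work. Theorem \ref{C} settles this for all root data with equal parameters. Its representation theoretic input is a theorem of N.~Xi \cite{Xi3}.

At the roots of $P$ the method of \cite{BN} no longer applies. For $GL_n$, an explicit factor of the asymptotic algebra still computes periodic cyclic homology. Here $\cL_\C=\prod_{\lambda\vdash n}\cL_\lambda$, where $\lambda$ is the Jordan type of the unipotent class attached to a two-sided cell.

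\begin{Theox}[Theorem \ref{thmD}]\label{D}
Let $H_q$ be the affine Hecke algebra of $GL_n$, where $q\in\C^\times$ has finite order $e\geq2$. Let $\Lambda$ be the set of partitions of $n$ with no part divisible by $e$. Then $H_q\to\prod_{\lambda\in\Lambda}\cL_\lambda$ is an isomorphism on $\HP_*$. Hence
\[
\dim\HP_0(H_q)=\dim\HP_1(H_q)=\sum_{\lambda\in\Lambda}2^{\delta(\lambda)-1},
\]
where $\delta(\lambda)$ is the number of distinct parts of $\lambda$.
\end{Theox}

Sections 2 to 4 contain the general theory. The final section turns to Hecke algebras and proves Theorems \ref{C} and \ref{D}.

\section{Swich chains and asymptotic algebras}

Throughout, $k$ is a commutative ring and modules are left modules. This section isolates the part of an affine cell structure that will be used, and shows that an idempotent layer is automatically projective.

\begin{definition}
A \emph{swich chain} of a unital $k$-algebra $A$ is a chain of ideals $0=J_0\subset\dots\subset J_m=A$, together with unital $k$-algebras $S_j$ and $k$-linear bijections $\alpha_j:J_j/J_{j-1}\to S_j$, with the following property. When the $A$-bimodule structure of the layer is transported to $S_j$,
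\[
a\cdot(st)=(a\cdot s)t\quad\text{and}\quad(st)\cdot a=s(t\cdot a)\qquad(a\in A,\ s,t\in S_j).
\]
The \emph{asymptotic algebra} is $\asym=S_1\times\dots\times S_m$.
\end{definition}

Put $\Theta_j(a)=a\cdot1\in S_j$. Then $a\cdot s=\Theta_j(a)s$, so $\Theta_j$ is a unital algebra homomorphism vanishing on $J_{j-1}$. Let $\Theta=(\Theta_j)_j:A\to\asym$. With $e_j=\alpha_j^{-1}(1)$, put $\psi_j=\alpha_j(e_j^2)=1\cdot e_j$ and $\psi=(\psi_j)_j\in\asym$. For $x,y\in J_j/J_{j-1}$ we obtain
\[
\Theta_j(x)=\alpha_j(xe_j)=\alpha_j(x)\cdot e_j=\alpha_j(x)\psi_j,\qquad
\alpha_j(xy)=\alpha_j(x)\psi_j\alpha_j(y).
\]
Consequently,
\begin{equation}\label{basic}
\Theta_j(J_j)=S_j\psi_j,\qquad\text{and}\qquad J_j/J_{j-1}\text{ is idempotent}\iff S_j\psi_jS_j=S_j.
\end{equation}
The quotient $A/J_j$ inherits a swich chain, with asymptotic algebra $\prod_{i>j}S_i$.

\begin{example}
An affine cell chain is a swich chain with $S_j=M_{d_j}(B_j)$. Indeed, its layers have the form $\Delta_j\otimes_{B_j}\Delta_j'$, where $\Delta_j$ and $\Delta'_j$ are free of rank $d_j$ over $B_j$, and $A$ acts $B_j$-linearly on the first factor from the left and on the second from the right. The objects $\psi_j$, $\asym$ and $\Theta$ are those of \cite{CKL}, and the cell module $\Delta_j$ is the module of columns of $S_j$.
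\end{example}

\begin{lemma}\label{proj}
If $J_1$ is idempotent, then $J_1\cong S_1$ is a finitely generated projective $A$-module, and multiplication $S_1\otimes_AS_1\to S_1$ is bijective. In the tensor product, $A$ acts on both factors through $\Theta_1$.
\end{lemma}

\begin{proof}
Write $1=\sum_\nu y_\nu\psi_1z_\nu$ in $S_1$. The maps $f_\nu:S_1\to A$, $s\mapsto\alpha_1^{-1}(sy_\nu)$, are $A$-linear, and
\[
\sum_\nu f_\nu(s)\cdot z_\nu=\sum_\nu sy_\nu\psi_1z_\nu=s.
\]
So $(f_\nu,z_\nu)$ is a finite dual basis. Elements of $S_1\psi_1\subseteq\Theta_1(A)$ pass through the tensor sign. Therefore
\[
s\otimes t=\sum_\nu s\otimes ty_\nu\psi_1z_\nu=\sum_\nu sty_\nu\psi_1\otimes z_\nu=st\otimes1,
\]
which proves the second claim.
\end{proof}

\section{Homomorphisms between restricted modules}

In this section Theorem \ref{B} is established, in a form that says exactly which target modules are allowed. The proof modifies those of \cite[Theorem 5, Lemmas 13 and 14]{CKL}.

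\begin{theorem}[Theorem \ref{B}]\label{thmB}
Let $A$ have a swich chain whose layers become idempotent after inverting $c\in k$.
\begin{enumerate}
\item Let $Y$ be an $\asym$-module on which $c$ acts injectively. Then $\Hom_A(X,Y)=\Hom_{\asym}(X,Y)$ for all $\asym$-modules $X$ if and only if $\psi$ acts injectively on $Y$.
\item Suppose that left multiplication by $c\psi$ is injective on $\asym$. Then restriction is fully faithful on torsionless $\asym$-modules. Moreover, $\asym=\End_{\End_A(M)}(M)$ for every finitely generated projective generator $M$ of $\asym\text{-}\mathrm{Mod}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Replacing $c$ by a power, we may assume by \eqref{basic} that $c\in S_i\psi_iS_i$ for all $i$. Suppose that $\psi$ is injective on $Y$. We may assume that $X$ is an $S_i$-module and $Y$ an $S_j$-module. Let $f:X\to Y$ be $A$-linear.

If $i>j$, then $J_jX=0$. Thus $\psi_jf(X)\subseteq J_jf(X)=0$ and $f=0$.

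If $i<j$, then $cX\subseteq J_iX$ and $J_iY=0$. Thus $cf=0$ and $f=0$.

If $i=j$, write $c=\sum_\nu y_\nu\psi_iz_\nu$. By \eqref{basic}, $f$ commutes with $S_i\psi_i$. For $s\in S_i$ and $x\in X$ this gives
\[
cf(sx)=\sum_\nu f(sy_\nu\psi_iz_\nu x)=s\sum_\nu y_\nu\psi_if(z_\nu x)=sf(cx)=c\,sf(x).
\]
So $f$ is $S_i$-linear.

Conversely, let $0\neq y\in S_jY$ satisfy $\psi_jy=0$. Then $J_jy=0$, so the least $i$ with $J_iy\neq0$ exceeds $j$. The map $S_i\cong J_i/J_{i-1}\to S_jY$, $x\mapsto xy$, is non-zero and $A$-linear. It is not $\asym$-linear, since $i\neq j$.

(2) Part (1) applies to every submodule $Y$ of a product of copies of $\asym$. In particular $\End_A(M)=\End_{\asym}(M)$, and the last claim follows from Morita theory.
\end{proof}

In the affine cellular case, $\psi_j$ is injective on $\Delta_j$ when $\det(\psi_j)$ is not a zero-divisor. Taking $M=\bigoplus_j\Delta_j$ gives Theorem \ref{B}, together with $\End_A(\Delta_j)=B_j$ and $\Hom_A(\Delta_i,\Delta_j)=0$ for $i\neq j$.

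\begin{example}
The idempotency assumption cannot simply be omitted. For $A=k[x]$ and $J_1=(x)$, the swich matrices $(x)$ and $(1)$ are not zero-divisors. Yet $\Delta_1=k[x]$ maps onto $\Delta_2=k$.
\end{example}

\section{Invariants of the homomorphism to the asymptotic algebra}

We first prove Theorem \ref{A}. Afterwards we give a criterion for periodic cyclic homology that requires no idempotency.

\subsection{Additive invariants}

An \emph{additive invariant} is a functor $E$ from small dg categories over $k$ to an additive category, with two properties.
\begin{enumerate}
\item[(i)] $E$ sends Morita equivalences to isomorphisms.
\item[(ii)] If a pretriangulated dg category $\mathcal C$ has a semi-orthogonal decomposition into $\cU$ and $\cV$, then the inclusions induce an isomorphism $E(\cU)\oplus E(\cV)\to E(\mathcal C)$.
\end{enumerate}
Algebraic $K$-theory, topological Hochschild homology, and Hochschild, cyclic and periodic cyclic homology are additive \cite[Chapter 2]{Ta}. For algebras that are not flat over $k$, the last three are taken in the derived sense. This does not affect $\HH_0(A)=A/[A,A]$.

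We write $E(A)=E(\per A)$, where $\per A$ is the dg category of bounded complexes of finitely generated projective modules. Homomorphisms act by extension of scalars. By (ii), $E(\asym)=\bigoplus_jE(S_j)$.

The next proof uses the familiar decomposition of a derived category along a stratifying ideal; compare \cite{CX}. Lemma \ref{proj} both provides this decomposition and makes it compatible with $\Theta$.

\begin{proposition}\label{step}
If $J_1$ is idempotent, then $A\to S_1\times A/J_1$ is an isomorphism on every additive invariant $E$.
\end{proposition}

\begin{proof}
Write $J=J_1$, $S=S_1$ and $\bar A=A/J$. By Lemma \ref{proj}, $\per A$ contains $J$ and the resolution $Q=(J\to A)$ of $\bar A$. Let $\cU$ and $\cV$ be the thick subcategories generated by $J$ and $Q$, respectively.

Since $J$ is projective and $\Hom_A(J,\bar A)=\Hom_A(J/J^2,\bar A)=0$, there are no non-zero morphisms from $\cU$ to $\cV$ in the homotopy category. Every $X\in\per A$ lies in a triangle
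\[
J\otimes_AX\longrightarrow X\longrightarrow Q\otimes_AX\longrightarrow
\]
with outer terms in $\cU$ and $\cV$. So this is a semi-orthogonal decomposition, and $E(A)=E(\cU)\oplus E(\cV)$.

By Lemma \ref{proj}, $S\otimes_AJ\cong S$ and the adjunction unit $J\to S\otimes_AJ$ is bijective. Hence $S\otimes_A-$ is bijective on $\Hom(J,J[i])$ for all $i$. It therefore restricts to a Morita equivalence $\cU\to\per S$.

Next, $\bar A\otimes_AJ=J/J^2=0$. So $\bar A\otimes_AQ=\bar A$, and the unit $Q\to\bar A\otimes_AQ$ is a quasi-isomorphism. As before, $\bar A\otimes_A-$ restricts to a Morita equivalence $\cV\to\per\bar A$. It sends $\cU$ to contractible complexes.

Thus $E(\cU)\oplus E(\cV)\to E(S)\oplus E(\bar A)$ is given by a triangular matrix with invertible diagonal entries.
\end{proof}

\begin{theorem}[Theorem \ref{A}]\label{thmA}
Let $A$ be a $k$-algebra with a swich chain.
\begin{enumerate}
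\item If all layers are idempotent, then $E(\Theta)$ is an isomorphism for every additive invariant $E$.
\item Suppose that each $S_j$ is a finitely generated module over its centre. Let $E$ be $K_0$, $\HH_0$ or, if $k$ is a field of characteristic zero, $\HP_0$. If $E(\Theta)$ is surjective, then all layers are idempotent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The map $\Theta$ factors as $A\to S_1\times A/J_1\to S_1\times\prod_{j>1}S_j$. Apply Proposition \ref{step} and induction on $m$.

(2) Suppose not, and choose $j$ maximal such that $T=S_j/S_j\psi_jS_j\neq0$. Let $D$ be a simple quotient ring of $T$, and $p:S_j\to D$ the projection. Then $D$ is finite dimensional over its centre. By \eqref{basic}, $p\Theta_j$ factors through $A/J_j$.

Let $\xi\in E(S_j)$. By surjectivity there is $\eta\in E(A)$ with image $\xi$ in $E(S_j)$ and image $0$ in $E(S_i)$ for all $i>j$. Part (1) applies to $A/J_j$, so $\eta$ maps to zero in $E(A/J_j)$. Hence $E(p)\xi=E(p\Theta_j)\eta=0$. This shows $E(p)=0$.

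However, $K_0(p)$ sends $[S_j]$ to $[D]\neq0$. The map $\HH_0(p)$ is onto $D/[D,D]$, on which the reduced trace is non-zero. In characteristic zero, the class of $1$ in $\HP_0(S_j)$ maps through $\HP_0(D)$ to the class of $1$ in $\HH_0(D)$, whose reduced trace is non-zero. In each case we have a contradiction.
\end{proof}

\begin{remark}
For an affine cellular algebra, filter $\asym$ by the ideals $S_1\times\dots\times S_j$. The maps induced on the layers are $x\mapsto\alpha_j(x)\psi_j$. By \cite[Proposition 18]{CKL}, they are spectrum preserving exactly when the layers are idempotent. So being weakly spectrum preserving along the cell chain is one more equivalent condition in Theorem \ref{A}. Note that $\Theta$ need not be injective: the algebra in \cite[Example 8]{CKL} has idempotent layers and $\det(\psi_1)=0$.
\end{remark}

\subsection{A fibrewise criterion for periodic cyclic homology}

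Let $Z$ be an affine commutative $\C$-algebra, and $X$ its maximal spectrum with the analytic topology. A $Z$-algebra is called \emph{finite} if it is finitely generated as a module. For a sheaf $\cG$ of vector spaces on $X$, put $h_i(\cG)=\bigoplus_{p\equiv i\ (2)}H^p(X,\cG)$. For $f\in Z$, let $U_f=\{f\neq0\}$, and let $\cG^f$ be the extension by zero of $\cG|_{U_f}$. We use three known results.

\begin{enumerate}
\item[(H1)] Extensions of algebras give six-term exact sequences in $\HP_*$ \cite{CQ}, and $\HP_*$ vanishes on nilpotent algebras \cite{Go}. The trace $\HP_*(M_d(R))\to\HP_*(R)$ is inverse to the map induced by any diagonal corner embedding.
\item[(H2)] Let $B$ be a finite commutative unital $Z$-algebra, and $\pi$ the map from its maximal spectrum to $X$. Then $\HP_*(fB)\cong h_*((\pi_*\C)^f)$, naturally and compatibly with the six-term sequences. This is the relative form of the Feigin--Tsygan theorem; see \cite{KNS}.
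\item[(H3)] A $Z$-linear homomorphism $R\to R'$ of finite, possibly non-unital, $Z$-algebras is an isomorphism on $\HP_*$ if it is spectrum preserving \cite{BN}. This means that the preimage of each primitive ideal of $R'$ lies in a unique primitive ideal of $R$, and that this defines a bijection of primitive spectra.
\end{enumerate}

\begin{lemma}\label{conj}
Let $R$ be a $Z$-algebra, $\widetilde Z\supseteq Z$ a domain, and $0\neq f\in Z$. Two $Z$-algebra homomorphisms $\rho_1,\rho_2:R\to M_d(\widetilde Z)$ that are conjugate over $\widetilde Z[f^{-1}]$ induce the same map $\HP_*(fR)\to\HP_*(f\widetilde Z)$.
\end{lemma}

\begin{proof}
Let $\rho_2=g\rho_1g^{-1}$. For large $N$, applying $\rho_1$ entrywise and conjugating by $\mathrm{diag}(1,g)$ defines a homomorphism $M_2(f^NR)\to M_{2d}(f\widetilde Z)$. On the two diagonal corners it restricts to $\rho_1$ and $\rho_2$. By (H1) these agree on $\HP_*(f^NR)$. This group equals $\HP_*(fR)$, because $fR/f^NR$ is nilpotent.
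\end{proof}

Now let $\Theta:A\to\prod_jM_{d_j}(B_j)$ be any homomorphism of finite unital $Z$-algebras, with $B_j$ commutative. Let $\widehat X$ be the maximal spectrum of $\prod_jB_j$, with its map $\pi:\widehat X\to X$. Each $y\in\widehat X$ determines a simple module of the target, whose restriction to $A$ is denoted by $\Delta(y)$. For $x\in X$, let $G_x(A)$ be the complexified Grothendieck group of finite dimensional $A/\mathfrak m_xA$-modules. The dual of the stalk $(\pi_*\C)_x$ has basis $\pi^{-1}(x)$, and it maps to $G_x(A)$ by $y\mapsto[\Delta(y)]$.

Describing $\HP_*$ by sheaves on the spectrum of the centre is an idea found in \cite{KNS} and \cite[Section 2.2]{So1}. We need a version that keeps track of $\Theta$.

\begin{proposition}\label{fibre}
Let $u:\pi_*\C\to\cG$ be a morphism of sheaves such that $\cG_x^*\to(\pi_*\C)_x^*\to G_x(A)$ is bijective for all $x\in X$. Then the composite
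\[
\Phi:\HP_*(A)\xrightarrow{\ \Theta_*\ }h_*(\pi_*\C)\xrightarrow{\ u\ }h_*(\cG)
\]
is bijective.
\end{proposition}

\begin{proof}
The hypothesis survives reduction modulo ideals of $Z$. By Noetherian induction we may assume that $Z\neq0$ and that the claim holds modulo every non-zero ideal. By (H1), (H2) and the five lemma, it suffices to find $f\neq0$ such that the analogous map $\Phi^f:\HP_*(fA)\to h_*(\cG^f)$ is bijective.

Suppose first that $fg=0$ with $f,g\neq0$. The kernel $fA\cap gA$ of $fA\to f(A/gA)$ has square zero, and $g$ vanishes on $U_f$. So $\Phi^f$ can be computed modulo $g$. There it is bijective, by the claim for $Z/(g)$ and $Z/(f,g)$ and the five lemma. We may thus assume that $Z$ is a domain, with fraction field $K$.

\emph{Step 1: a commutative subalgebra.} By the Wedderburn--Malcev theorem, the radical of $A\otimes_ZK$ has a semisimple complement. Its centre $K'$ is \'etale over the infinite field $K$, so it is generated by one element. After scaling, this generator comes from some $a\in A$. Let $R=Z[a]\subseteq A$, so that $R\otimes_ZK=K'$, and let $\pi':X'\to X$ be its maximal spectrum.

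Let $N$ be the nilradical of $A$. Over $K$, the algebra $A/N$ becomes Azumaya with centre $K'$. So for a suitable $f\neq0$, the algebra $(A/N)[f^{-1}]$ is Azumaya with centre $R[f^{-1}]$. Then $R$ acts by a character on every simple $A$-module lying over $U_f$, and this matches these modules bijectively with the points of $X'$ over $U_f$. Therefore restriction $G_x(A)\to G_x(R)$ is bijective for $x\in U_f$, and $\HP_*(fR)\to\HP_*(fA)$ is bijective by (H3). All of this persists when $f$ is replaced by a non-zero multiple.

\emph{Step 2: a splitting cover.} Choose a finite Galois extension $L$ of $K$ splitting $K'$ and all residue fields of the algebras $B_j\otimes_ZK$. Let $\widetilde Z$ be the integral closure of $Z$ in $L$, with maximal spectrum $\widetilde X$. There are finitely many $Z$-algebra homomorphisms $\beta:B_j\to\widetilde Z$. For each of them, the representation $\beta\Theta_j:R\to M_{d_j}(\widetilde Z)$ is conjugate over $L$ to a sum of characters $\chi_{\beta,1},\dots,\chi_{\beta,d_j}$. By integrality, these take values in $\widetilde Z$.

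Replace $f$ by a multiple such that all these conjugations are defined over $\widetilde Z[f^{-1}]$, and such that $\coprod_\beta\widetilde X\to\widehat X$ is a surjective finite covering map over $U_f$. Averaging over the fibres of this covering splits the pullback of locally constant functions. So by (H2), the maps $\beta_*:h_*((\pi_*\C)^f)\to\HP_*(f\widetilde Z)$ are jointly injective.

\emph{Step 3: identification of $\Theta_*$.} For a local section $s$ of $\pi'_*\C$ over $U_f$, put
\[
(rs)(y)=\sum_{x'\in X'}[\Delta(y):x']\,s(x'),
\]
where $[\Delta(y):x']$ is the multiplicity in $\Delta(y)$ of the character $x'$ of $R$. The pullback of $rs$ along $\beta$ is the sum of the pullbacks of $s$ along the $\chi_{\beta,i}$. Hence $rs$ is locally constant, and $r$ is a morphism of sheaves $(\pi'_*\C)^f\to(\pi_*\C)^f$. On $\HP_*(fR)=h_*((\pi'_*\C)^f)$, Lemma \ref{conj} gives
\[
\beta_*\Theta_*=\sum_i(\chi_{\beta,i})_*=\beta_*r_*
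\]
for all $\beta$. By Step 2, $\Theta_*=r_*$ on this group.

For $x\in U_f$, the transpose of $(ur)_x$ is $\cG_x^*\to G_x(A)\to G_x(R)$. It is bijective by hypothesis and Step 1. Thus $ur:(\pi'_*\C)^f\to\cG^f$ is an isomorphism, and the composite $\HP_*(fR)\to\HP_*(fA)\to h_*(\cG^f)$ is bijective. By Step 1, so is $\Phi^f$.
\end{proof}

\section{Examples: affine Hecke algebras}

We now apply the general theory, first to all root data and then to $GL_n$ at roots of unity.

\subsection{Arbitrary root data}

Let $W=W_a\rtimes\Omega$ be the extended affine Weyl group of a reduced root datum, where $W_a$ is the affine Coxeter group. Let $W_0$ be the finite Weyl group, $w_0$ its longest element, and $P(q)=\sum_{w\in W_0}q^{\ell(w)}$. Let $H$ be the Hecke algebra of $W$ over $\Z[v^{\pm1}]$, with parameter $q=v^2$ and Kazhdan--Lusztig basis $(C_w)$. Let $\cL=\prod_{\mathbf c}\cL_{\mathbf c}$ be Lusztig's asymptotic ring, with basis $(t_w)$, where $\mathbf c$ runs through the two-sided cells.

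List the cells by non-increasing value of Lusztig's $a$-function, starting with the cell of $w_0$. This defines a chain of ideals spanned by basis elements. The rule $C_w\mapsto t_w$ identifies its layers with the $\cL_{\mathbf c}[v^{\pm1}]$. By \cite[2.4(d)]{Lu2}, the left action of $H$ then commutes with right multiplication in $\cL_{\mathbf c}$; see also \cite[Section 2]{BKK}. The anti-involutions $C_w\mapsto C_{w^{-1}}$ and $t_w\mapsto t_{w^{-1}}$ give the mirror statement. So this is a swich chain.

The identity of $\cL_{\mathbf c}$ is the sum of the $t_d$ over the distinguished involutions $d\in\mathbf c$. Therefore $\Theta$ is Lusztig's homomorphism. Specialising $v$ in $\C^\times$ yields $\varphi_q:H_q\to\cL_\C$. The algebra $\cL_\C$ is a finitely generated module over its centre \cite[1.6]{Lu3}.

\begin{lemma}\label{hecke}
All layers of $H_q$ are idempotent if and only if $P(q)\neq0$.
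\end{lemma}

\begin{proof}
Each layer for $W$ is the crossed product of $\Omega$ with the direct product of an $\Omega$-orbit of layers for $W_a$. So idempotency of all layers depends only on $W_a$, and we may assume that $W$ is the extension of $W_0$ by the weight lattice.

Let $P(q)\neq0$. Xi \cite{Xi3} proved that every simple $\cL_{\mathbf c}\otimes\C$-module then has an $H_q$-composition factor on which some $C_w$, $w\in\mathbf c$, acts non-trivially. By \eqref{basic}, no simple $S_j$-module is annihilated by $\psi_j$. Hence $S_j\psi_jS_j=S_j$.

The converse is essentially in \cite{Xi1}, and it also follows quickly from Lemma \ref{proj}. Suppose that $J_1$ is idempotent. The span $M$ of the left cell of $w_0$ is a direct summand of $J_1$, and $M\subseteq H_qC_{w_0}$. By Lemma \ref{proj}, $M$ is projective over $H_q$, hence over the Hecke algebra $H^0$ of $W_0$. The $H^0$-bimodule projection $H_q\to H^0$ along the standard basis retracts $M$ onto $\C C_{w_0}$. So this left ideal of $H^0$ is projective. As $H^0$ is self-injective, the ideal is generated by an idempotent. Since $C_{w_0}^2=\pm v^{-\ell(w_0)}P(q)C_{w_0}$, we get $P(q)\neq0$.
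\end{proof}

Theorem \ref{thmA}, Lemma \ref{hecke} and $P(1)\neq0$ now give:

\begin{theorem}[Theorem \ref{C}]\label{thmC}
If $P(q)\neq0$, then $\varphi_q$ and $\varphi_1$ induce isomorphisms
\[
E(H_q)\cong E(\cL_\C)\cong E(\C[W])
\]
for every additive invariant $E$. If $P(q)=0$, then none of $K_0(\varphi_q)$, $\HH_0(\varphi_q)$ and $\HP_0(\varphi_q)$ is surjective.
\end{theorem}

\begin{example}
Over $k=\Z[v^{\pm1}]$, Lemma \ref{hecke} shows that the layers of $H$ are not all idempotent, unless $W_0$ is trivial. So \cite[Theorems 12 and 15]{CKL} do not apply, even in type $A$. Taking $v$ transcendental in the lemma shows that the layers become idempotent after inverting some $0\neq c\in k$. Moreover, $\pm v^{a}\psi_j\in1+v\cL_{\mathbf c}[v]$, where $a$ is the $a$-value of the corresponding cell $\mathbf c$. So $c\psi$ is not a zero-divisor, and Theorem \ref{thmB} applies in every type. For endomorphisms of a single layer, this recovers part of \cite[Theorem B]{BKK}.
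\end{example}

\subsection{Type \emph{A} at roots of unity}

Let $H_q$ be the affine Hecke algebra of $GL_n$, where $q$ has order $e\geq2$, and put $\mu_e=\langle q\rangle$. It is finite over the central subalgebra $Z$ of symmetric Laurent polynomials in the Bernstein generators. The points of $X$ are the multisets of $n$ elements of $\C^\times$.

Let $\Sh$ be the shuffle algebra on words in the alphabet $\C^\times$. It is graded by \emph{content}, the multiset of letters of a word. A \emph{segment} is a word $[z;l]=(z,qz,\dots,q^{l-1}z)$ with $l\geq1$. The formal character $\mathrm{ch}\,M\in\Sh$ of a finite dimensional $H_q$-module records the joint generalised eigenvalues of the Bernstein generators.

For a partition $\lambda=(\lambda_1,\dots,\lambda_r)$ of $n$, let $T_\lambda=(\C^\times)^r$. Let $\Sigma_\lambda$ be the group permuting the coordinates that belong to equal parts, and put $X_\lambda=T_\lambda/\Sigma_\lambda$. We use the following known facts.

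\begin{enumerate}
\item[(F1)] The factor $\cL_\lambda$ of $\cL_\C$ is a matrix algebra over $\mathcal O(X_\lambda)$ \cite{Xi2}. For $y=(z_1,\dots,z_r)\in X_\lambda$, the module $\Delta(y)$ is a standard module of Kazhdan and Lusztig, and
\[
\mathrm{ch}\,\Delta(y)=[z_1;\lambda_1]\cdots[z_r;\lambda_r]\qquad\text{(shuffle product)}.
\]
For generic $q$ see \cite[Theorem 4.2]{Lu4} and \cite[Theorem 6.2]{KL}. The identification with standard modules for all $q$ is in \cite[Section 1]{BKK}, and the character formula specialises. Other conventions rescale the $z_i$ or invert $q$, which does not affect what follows.
\item[(F2)] The formal characters of the simple $H_q$-modules are linearly independent \cite{Gr}; compare \cite[Section 5.3]{Kl}.
\item[(F3)] The classes $[\Delta(y)]$ span the Grothendieck group. Indeed, by \cite[Section 3]{KX}, a simple module belonging to the $j$th layer has the form $\Delta(y)/\ker\psi_j$. Since $J_j$ annihilates $\ker\psi_j$, descending induction on $j$ applies.
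\end{enumerate}

The algebra $Z$ acts by scalars on standard modules, so $\varphi_q(Z)$ is central in $\cL_\C$. The map $\pi:\widehat X=\coprod_\lambda X_\lambda\to X$ takes a multiset of segments to its content, and it is finite. We are therefore in the setting of Proposition \ref{fibre}.

Let $V\subset\Sh$ be the span of all segments. Let $V'\subset V$ be the graded subspace spanned by the $[z;l]$ with $e\nmid l$ and the differences $[z;l]-[qz;l]$ with $e\mid l$. The Lie algebra in the next proof is the one appearing in Ariki's theorem \cite{Ar}.

\begin{lemma}\label{shuffle}
Multiplication $\Sym(V')\to\Sh$ is injective, and its image is the subalgebra generated by $V$.
\end{lemma}

\begin{proof}
The algebra $\Sh$ is the graded dual of the enveloping algebra $F$ of the free Lie algebra on generators $x_z$, $z\in\C^\times$. Represent $F$ by $x_z\mapsto tE_{z,qz}$, where $t$ is a variable and the $E_{z,z'}$ are matrix units. The segment $[z;l]$ is then the functional that reads off the coefficient of $t^lE_{z,q^lz}$.

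Let $\fn$ be the Lie algebra generated by the $tE_{z,qz}$. It is graded by content, and it is a sum of copies of the positive part of $\widehat{\mathfrak{sl}}_e$, one for each coset of $\mu_e$. Its part of degree $l$ in $t$ is spanned by
\[
t^lE_{z,q^lz}\quad\text{if }e\nmid l,\qquad\qquad t^l(E_{z,z}-E_{qz,qz})\quad\text{if }e\mid l.
\]
The representation factors through the Hopf algebra quotient $U(\fn)$ of $F$. So $V$ lies in the subalgebra $U(\fn)^*\subseteq\Sh$, where duals are graded.

By the Poincar\'e--Birkhoff--Witt theorem, $U(\fn)^*$ is a polynomial algebra with space of indecomposables $\fn^*$. It is thus freely generated by any graded subspace of its augmentation ideal that restricts isomorphically onto $\fn^*$. By the description of $\fn$ above, $V'$ is such a subspace. Hence $\Sym(V')\cong U(\fn)^*\supseteq V$.
\end{proof}

\begin{theorem}[Theorem \ref{D}]\label{thmD}
Let $\Lambda$ be the set of partitions of $n$ with no part divisible by $e$. Then $\varphi_q$ induces an isomorphism
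\[
\HP_*(H_q)\longrightarrow\bigoplus_{\lambda\in\Lambda}\HP_*(\cL_\lambda).
\]
In each parity, the dimension is $\sum_{\lambda\in\Lambda}2^{\delta(\lambda)-1}$.
\end{theorem}

\begin{proof}
Let $\rho_\lambda:T_\lambda\to X$ be the content map, so that $\pi_*\C=\bigoplus_\lambda(\rho_{\lambda*}\C)^{\Sigma_\lambda}$. If $e\mid\lambda_i$, then multiplying the $i$th coordinate by an element of $\mu_e$ preserves $\rho_\lambda$. Let $\mathrm{av}_i$ be the resulting averaging operator on $\rho_{\lambda*}\C$, and put
\[
\epsilon_\lambda=\prod_{i:\ e\mid\lambda_i}(1-\mathrm{av}_i).
\]
This idempotent commutes with $\Sigma_\lambda$. Let $\cG=\bigoplus_\lambda\epsilon_\lambda(\rho_{\lambda*}\C)^{\Sigma_\lambda}$, and let $u=(\epsilon_\lambda)_\lambda:\pi_*\C\to\cG$ be the projection.

The points of $\pi^{-1}(x)$ are the monomials of content $x$ in the segments. Hence $(\pi_*\C)_x^*=\Sym(V)_x$. The transpose of $(\epsilon_\lambda)_\lambda$ is induced by the projection $V\to V'$ that subtracts from $[z;l]$ its $\mu_e$-average when $e\mid l$, and fixes it otherwise. So $u_x^*$ identifies $\cG_x^*$ with $\Sym(V')_x$.

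By (F1), (F2) and (F3), $\mathrm{ch}$ identifies $G_x(H_q)$ with the image of $\Sym(V)_x$ in $\Sh$. Lemma \ref{shuffle} now says that $\cG_x^*\to G_x(H_q)$ is bijective. Proposition \ref{fibre} gives an isomorphism of $\Z/2$-graded spaces
\[
\HP_*(H_q)\cong\bigoplus_{\lambda\vdash n}\epsilon_\lambda H^*(T_\lambda,\C)^{\Sigma_\lambda}.
\]

Translations act trivially on the cohomology of a torus. Thus $\epsilon_\lambda$ acts as zero if $\lambda\notin\Lambda$. If $\lambda\in\Lambda$, then $\epsilon_\lambda=1$, and the summand is $H^*(X_\lambda,\C)=\HP_*(\cL_\lambda)$.

Finally, $X_\lambda$ is a product of $\delta(\lambda)$ symmetric powers of $\C^\times$. The $r$th symmetric power is $\C^{r-1}\times\C^\times$, so $X_\lambda$ is homotopy equivalent to $(S^1)^{\delta(\lambda)}$. The dimension formula follows.
\end{proof}

If $q=1$ or $q$ is not a root of unity, Theorem \ref{thmC} gives the same formula with all partitions of $n$, as known from \cite{BN}. So the periodic cyclic homology of the affine Hecke algebra of $GL_n$ is determined for every $q\in\C^\times$. For other root data at roots of $P$, we have shown only that $\HP_0(\varphi_q)$ is not surjective.

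\end{document}
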